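\documentclass[preprint,authoryear,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Xset}{\mathsf{X}}
\newcommand{\Yset}{\mathsf{Y}}
\newcommand{\Xsigma}{\mathcal{X}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}
\title{Unique ergodicity of observation-driven time series models:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douc, Doukhan and Moulines showed that the hidden chain of an
observation-driven model has exactly one stationary distribution under a drift
condition, a reachability condition and a coupling condition. We give a short
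proof of their theorem under the same assumptions. Uniqueness follows from a
one-step coupling inequality, Fatou's lemma and the expansion of a square. It
requires no asymptotic strong Feller property, no ergodic decomposition and no
ergodic theorem.
\end{abstract}
\end{frontmatter}

Many models for time series of counts are observation-driven in the sense of
\citet{cox}: the law of each count depends on a hidden state, which is updated
from the previous state and the previous count. Poisson threshold models
\citep{wmh} and the log-linear Poisson autoregression \citep{ft} are of this
type. The hidden chain is usually not irreducible, since two copies with
different starting points may live on disjoint countable sets. The main theorem
of \citet{ddm} gives conditions under which it nevertheless has a unique
invariant probability measure. That theorem supplies the stationary ergodic
solutions needed for their likelihood theory, and \citet{drs} apply it to a
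wider class of models.

This paper is about its proof. The original argument extends that of
\citet{wmh}. A change of measure up to the first failure of a coupling yields
Wasserstein bounds for a totally separating system of metrics, hence the
asymptotic strong Feller property. Uniqueness is then quoted from \citet{hm},
whose proof reduces to ergodic measures, uses their mutual singularity, and
recovers total variation as a limit of Wasserstein distances. Two other general
methods are available. The asymptotic coupling criterion of \citet{hms} rests
on a coupling of whole trajectories, Birkhoff's theorem and the ergodic
decomposition. Closest to the present paper is the theory of equicontinuous
kernels, which goes back to \citet{jamison}. For such kernels, uniqueness under
a reachability condition is well known: see \citet[Chapters~12 and~18]{mt},
where a limiting kernel is built with the Arzel\`a--Ascoli theorem, and
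\citet{szarek} and \citet{kss}. The shortest argument of this kind that we know
shows, by an ergodic theorem, that the Ces\`aro averages started in the support
of an \emph{ergodic} measure converge to that measure (see \citealp{worm}, and
\citealp[Theorem~1.1(ii)]{glll}). The ergodic decomposition then finishes the
proof.

We show directly that the Ces\`aro averages started at the reachable point $x_0$
converge to \emph{any} given invariant probability measure, so that ergodic
measures never appear. For a Lipschitz test function, let $h(x)$ be the upper
limit of the gap between its averages started at $x$ and at $x_0$. The coupling
makes $h$ small near $x_0$. Fatou's lemma makes $h$ subharmonic, and expanding a
square shows that $h$ is then constant along stationary trajectories. These can
approach $x_0$, so $h$ vanishes almost everywhere. Since an upper limit always
exists, no ergodic theorem or compactness argument is needed to define $h$.

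The separate ingredients are classical, and we claim only this way of combining
them. The coupling estimate is a test-function form of the one in \citet{ddm};
bounds of this type go back to \citet{df}, and a similar one appears in
\citet{bw}. The square is the usual Dirichlet form, and the invariance of
bounded subharmonic functions under a stationary chain is a standard fact
\citep[see][]{foguel}. Existence is due to \citet{tweedie}. For completeness we
include its usual proof by Krylov--Bogolyubov averaging.

Section~\ref{sec:model} recalls the model and states the theorem, and
Section~\ref{sec:proof} proves it. The Appendix treats a boundary value of one
exponent, which the original proof does not cover.

\section{Unique ergodicity of the hidden chain}\label{sec:model}

Throughout, the metric space $(\Xset,d)$ is complete, separable and locally
compact, and $\Xsigma$ is its Borel sigma-field.

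\begin{definition}
Let $H$ be a Markov kernel from $\Xset$ to a measurable space $\Yset$, and let
$(x,y)\mapsto f_y(x)$ be a measurable map from $\Xset\times\Yset$ to $\Xset$. A
process $(X_k,Y_k)_{k\ge0}$ is \emph{observation-driven} if, given its past up
to time $k$, the variable $Y_{k+1}$ has law $H(X_k;\cdot)$, and
$X_{k+1}=f_{Y_{k+1}}(X_k)$.
\end{definition}

The hidden states form a Markov chain with kernel
$Q(x;A)=\int H(x;\rmd y)\one_A(f_y(x))$. This particular form plays no role
below, and $Q$ may be any Markov kernel on $(\Xset,\Xsigma)$. Its Ces\`aro
averages are written
\[
M_n=\frac1n\sum_{k=0}^{n-1}Q^k,\qquad n\ge1.
\]

\subsection{Coupling assumptions and main result}

The three hypotheses are those of \citet{ddm}.

\begin{itemize}
\item[\textbf{(A1)}] $Q$ maps bounded continuous functions to continuous
functions, and
\begin{equation}\label{eq:drift}
QV\le V-\epsilon+b\one_C
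\end{equation}
for some measurable $V:\Xset\to[0,\infty)$, some compact set $C$ and some
$b,\epsilon>0$.

\item[\textbf{(A2)}] Some point $x_0$ is \emph{reachable}: $\sum_nQ^n(x;O)>0$
for every $x\in\Xset$ and every open set $O$ containing $x_0$.

\item[\textbf{(A3)}] There are Markov kernels $\bar Q$ on $\Xset^2\times\{0,1\}$
and $Q^\sharp$ on $\Xset^2$, measurable functions $\alpha:\Xset^2\to[0,1]$ and
$W:\Xset^2\to[1,\infty)$, and constants $D,\zeta_1,\zeta_2\ge0$ and
$\rho\in(0,1)$ with the following properties. For all $z=(x,x',u)$,
$A\in\Xsigma$ and $B\in\Xsigma^{\otimes2}$,
\begin{gather}
\bar Q(z;A\times\Xset\times\{0,1\})=Q(x;A),\quad
\bar Q(z;\Xset\times A\times\{0,1\})=Q(x';A),\label{eq:marg}\\
\bar Q(z;B\times\{1\})=\alpha(x,x')\,Q^\sharp((x,x');B).\label{eq:split}
\end{gather}
Pointwise on $\Xset^2$, for all $n\ge0$,
\begin{equation}\label{eq:contr}
1-\alpha\le dW,\qquad
(Q^\sharp)^nd\le D\rho^nd,\qquad
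(Q^\sharp)^n(dW)\le D\rho^nd^{\zeta_1}W^{\zeta_2}.
\end{equation}
Finally, each $x\in\Xset$ has a radius $\gamma_x>0$ for which
\begin{equation}\label{eq:local}
w_x:=\sup\{W(x,x'):d(x,x')<\gamma_x\}<\infty.
\end{equation}
\end{itemize}

\begin{remark}
The kernel $\bar Q$ moves two copies of the chain, and its third coordinate
records whether the step was a success. Success has probability $\alpha$, and
given success the pair moves according to $Q^\sharp$. We allow $\alpha$ to
vanish.
\end{remark}

\begin{remark}\label{rem:zeta}
The original statement takes $\zeta_1\in\mathbb{R}^+$, while the last step of
its proof needs $\zeta_1>0$. So as to cover both readings, we allow
$\zeta_1=0$. The Appendix is needed only for that value.
\end{remark}

The first assertion below is the theorem of \citet{ddm} (Theorem~8 in
Section~1.1 of the 2012 preprint). The second is the means by which we prove
uniqueness.

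\begin{theorem}\label{thm:main}
Under \textup{(A1)--(A3)}, there is exactly one probability measure $\pi$ with
$\pi Q=\pi$. It is the weak limit of $M_n(x_0;\cdot)$.
\end{theorem}

Section~\ref{sec:proof} contains the proof.

\subsection{Example}

In the log-linear Poisson autoregression, $\Xset=\mathbb{R}$, the law
$H(x;\cdot)$ is Poisson with mean $\rme^x$, and $f_y(x)=\omega+ax+c\ln(1+y)$. A
step is a success when the two coupled counts agree. For
$\max(|a|,|c|,|a+c|)<1$, \citet{ddm} verify (A1)--(A3) with
\[
V(x)=\rme^{|x|},\quad x_0=\frac{\omega}{1-a},\quad
\alpha(x,x')=\exp\bigl(-|\rme^x-\rme^{x'}|\bigr),\quad
W(x,x')=\rme^{|x|\vee|x'|}.
\]
By Theorem~\ref{thm:main}, the stationary distribution is the limit of the
averaged laws of the chain started at $\omega/(1-a)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assumption (A3) enters only through the following lemma.

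\begin{lemma}\label{lem:equi}
Assume \textup{(A3)}. Let $\varphi:\Xset\to[0,1]$ be $1$-Lipschitz and set
$\Delta_n(x,x')=|Q^n\varphi(x)-Q^n\varphi(x')|$. Then, for every $x\in\Xset$,
\[
\lim_{x'\to x}\ \sup_{n\ge0}\Delta_n(x,x')=0.
\]
\end{lemma}

\begin{proof}
Let $K=\alpha Q^\sharp$ be the sub-Markov kernel in \eqref{eq:split}. By
\eqref{eq:marg},
\[
\Delta_{n+1}(x,x')\le\int\bar Q((x,x',1);\rmd v\,\rmd v'\,\rmd u)\,\Delta_n(v,v').
\]
Splitting the integral according to the value of $u$, and using $\Delta_n\le1$
on $\{u=0\}$, gives $\Delta_{n+1}\le K\Delta_n+(1-\alpha)$. Since
$\Delta_0\le d$, induction yields
\begin{equation}\label{eq:iter}
\Delta_n\le K^nd+\sum_{k=0}^{n-1}K^k(1-\alpha).
\end{equation}
As $K\le Q^\sharp$, the bounds \eqref{eq:contr} give
\begin{equation}\label{eq:terms}
K^nd\le Dd,\qquad K^k(1-\alpha)\le D\rho^kd^{\zeta_1}W^{\zeta_2}.
\end{equation}
Hence $\sup_n\Delta_n\le Dd+D(1-\rho)^{-1}d^{\zeta_1}W^{\zeta_2}$. With
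\eqref{eq:local}, this proves the lemma when $\zeta_1>0$. For the extra case
$\zeta_1=0$ of Remark~\ref{rem:zeta}, see the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both halves use the telescoping bound
\begin{equation}\label{eq:tele}
|QM_ng-M_ng|=\frac1n\,|Q^ng-g|\le\frac1n
\qquad\text{for measurable }g:\Xset\to[0,1].
\end{equation}

\emph{Existence.} Iterating \eqref{eq:drift} gives
$0\le Q^nV\le V-n\epsilon+nb\,M_n\one_C$, so that
$\liminf_nM_n(x_0;C)\ge\epsilon/b$. Since $\Xset$ is locally compact and
separable, some subsequence $M_{n_j}(x_0;\cdot)$ converges vaguely, that is,
against continuous functions with compact support, to a measure $\mu$ of mass at
most one. Since $C$ is compact, $\mu(C)\ge\epsilon/b>0$. Let $g:\Xset\to[0,1]$ be
continuous with compact support. Then $Qg$ is continuous and nonnegative, hence
an increasing limit of continuous functions with compact support. With
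\eqref{eq:tele}, this gives
\[
\mu(Qg)\le\liminf_jM_{n_j}Qg(x_0)=\lim_jM_{n_j}g(x_0)=\mu(g).
\]
Thus $\mu Q\le\mu$. The two measures have the same finite mass, so they are
equal, and $\mu/\mu(\Xset)$ is an invariant probability measure.

\medskip
\emph{Uniqueness.} Let $\pi$ be any invariant probability measure and let
$\varphi:\Xset\to[0,1]$ be $1$-Lipschitz. Define
\[
g_n(x)=M_n\varphi(x)-M_n\varphi(x_0),\qquad
h(x)=\limsup_{n\to\infty}|g_n(x)|\in[0,1].
\]
We have $h(x)\le\sup_n\Delta_n(x_0,x)$, so Lemma~\ref{lem:equi} shows that
\begin{equation}\label{eq:small}
\lim_{x\to x_0}h(x)=h(x_0)=0.
\end{equation}
By \eqref{eq:tele}, $|g_n|\le Q|g_n|+1/n$. Fatou's lemma for upper limits, which
applies because $|g_n|\le1$, gives $h\le Qh$. Therefore $0\le h\le Q^kh$ for all
$k$, and $\pi Q^k=\pi$ yields
\[
\iint\pi(\rmd x)\,Q^k(x;\rmd v)\,\bigl[h(v)-h(x)\bigr]^2
=2\pi(h^2)-2\pi(h\,Q^kh)\le0.
\]
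Consequently, for $\pi$-almost every $x$,
\[
Q^k\bigl(x;\{v:h(v)\ne h(x)\}\bigr)=0\qquad\text{for all }k\ge0.
\]
If $h(x)>0$ at such a point $x$, then by \eqref{eq:small} the set
$\{v:h(v)\ne h(x)\}$ contains an open neighbourhood of $x_0$, which contradicts
(A2). So $h=0$ $\pi$-almost everywhere, and by dominated convergence
\[
\pi(\varphi)-M_n\varphi(x_0)=\pi(g_n)\longrightarrow0.
\]
After rescaling and adding a constant, this holds for every bounded Lipschitz
$\varphi$. Hence $\pi$ is the weak limit of $M_n(x_0;\cdot)$, a sequence that
does not depend on $\pi$.
\end{proof}

\appendix

\section{The boundary case $\zeta_1=0$}

We complete the proof of Lemma~\ref{lem:equi}. Let $x_j\to x$. By
\eqref{eq:local} and \eqref{eq:terms}, we have
$K^k(1-\alpha)(x,x_j)\le D\rho^kw_x^{\zeta_2}$ for all $k$ as soon as
$d(x,x_j)<\gamma_x$. Dominated convergence thus applies to the series in
\eqref{eq:iter}, and it suffices to show, for each fixed $k$, that
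\[
m_j(1-\alpha)\longrightarrow0,\qquad\text{where } m_j=K^k((x,x_j);\cdot).
\]
By \eqref{eq:terms}, $m_j(d)\le Dd(x,x_j)$. By \eqref{eq:marg},
\eqref{eq:split} and induction on $k$, the first marginal of $m_j$ is at most
$Q^k(x;\cdot)$.

For $i\ge1$, let $E_i=\{1-\alpha>i\,d\}\subset\Xset^2$. The measure
$\sum_j2^{-j}m_j$ is a finite Borel measure on a Polish space, so it is inner
regular. Hence $E_i$ contains a $\sigma$-compact set $F_i$ with
$m_j(E_i\setminus F_i)=0$ for all $j$. The projection $N_i$ of $F_i$ on the
first coordinate is $\sigma$-compact, in particular Borel, and
\begin{equation}\label{eq:boundary}
m_j(1-\alpha)\le m_j(F_i)+i\,m_j(d)\le Q^k(x;N_i)+iD\,d(x,x_j).
\end{equation}
By \eqref{eq:contr} and \eqref{eq:local},
$1-\alpha(v,v')\le\max(w_v,1/\gamma_v)\,d(v,v')$ for all $v,v'$. Each point $v$
therefore lies in only finitely many of the sets $N_i$, so $Q^k(x;N_i)\to0$ as
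$i\to\infty$. Letting $j\to\infty$ and then $i\to\infty$ in \eqref{eq:boundary}
gives the claim.\qed

\end{document}
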